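\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand*{\Re}{\mathop{\mathrm{Re}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Quantum master equation with a controlled error\\ for the degenerate ultrastrong-coupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a finite-level system coupled to a thermal bosonic bath with a large constant $\lambda$, through commuting operators whose eigenspaces may be degenerate. We prove that virtual transitions cause relaxation inside these eigenspaces with rates of order $\lambda^{-6}$, and we find the corresponding master equation. This relaxation is absent from the secular strong-decoherence master equation, whose rates are exponentially small. If the new equation is ergodic in each eigenspace, it reproduces the exact dynamics up to exponentially long times with an error $O(\lambda^{-2})$. This order is optimal. Each eigenspace then relaxes to its block of the mean force Gibbs state, while the total populations of the eigenspaces stay frozen.
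\end{abstract}

\maketitle

\section{Introduction}

In the ultrastrong-coupling regime, the interaction of an open quantum system with its bath dominates the system Hamiltonian. The natural decomposition of the system Hilbert space is then given by the eigenspaces of the coupling operators, which are called pointer (or Zeno) subspaces. The equilibrium state in this regime is well understood. Cresser and Anders \cite{CA} found the limit of the mean force Gibbs state, and the first corrections were calculated in Refs.~\cite{Tru,Latune}.

A dynamical theory was proposed by Trushechkin \cite{Tru}. It generalizes the F\"orster theory and treats the hopping between the pointer subspaces in the second order. The resulting master equations cover both non-degenerate and degenerate couplings, and the limiting mean force Gibbs state is stationary for them. The higher orders are not estimated (see the discussions in Refs.~\cite{TMCA,MM}).

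Rigorous results are of two kinds. For the spin-boson model, the long-time dynamics is known at an arbitrary fixed coupling if the hopping is small enough \cite{KMS,KM}. For a fixed system Hamiltonian and a coupling constant $\lambda\to\infty$, Marcantoni and Merkli proved convergence to the unitary Zeno dynamics at fixed time \cite{MM}. Recently, they also resolved the initial decoherence at $t\sim\lambda^{-1}$ \cite{MM2}. The last two results do not describe relaxation, which takes a time that grows with $\lambda$.

Here we derive a master equation for the limit $\lambda\to\infty$ and bound its error on the time scale of relaxation and far beyond it. In the degenerate case, the equation differs from that of Ref.~\cite{Tru}. A process of the fourth order in the hopping thermalizes each pointer subspace in a time of order $\lambda^6$, whereas the second-order processes need a time exponential in $\lambda^2$. Thus, the secular master equation of Ref.~\cite{Tru} can have an error of order one at arbitrarily large $\lambda$. The equation derived here has the error $O(\lambda^{-2})$.

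The mechanism is related to inelastic superexchange through a fluctuating bridge, which is known in electron transfer theory \cite{DMS,TNR}. Weak effective dissipation in a Zeno subspace has been derived for strongly damped Lindblad equations \cite{Popkov}. Hierarchies of relaxation times at strong coupling have been found within an approximate reaction-coordinate mapping \cite{Min,Stewart}. To our knowledge, neither the generator given below nor an error bound on its time scale has been obtained from the system-bath Hamiltonian before. Our proof combines the Liouvillian formalism \cite{JP,DJP,DJ}, an elimination of the Bloch and Schrieffer--Wolff type \cite{Bloch,SW}, and correctors in the spirit of the perturbed test function method \cite{Kurtz}.

Section~\ref{SecModel} fixes the model and the assumptions. Section~\ref{SecRes} contains the master equation, the error bounds, and an example. The equation is derived in Sec.~\ref{SecDer}. Coherences between the subspaces and non-equilibrium initial states are treated in Sec.~\ref{SecCoh}. Two calculations are placed in the appendices.

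\section{Model}\label{SecModel}

The system Hilbert space is finite-dimensional, and the total Hamiltonian is
\begin{equation}\label{EqH}
H=H_S+H_B+\lambda\sum_{\alpha=1}^M A_\alpha\otimes B_\alpha
+\lambda^2\sum_{\alpha,\alpha'=1}^M\Lambda_{\alpha\alpha'}A_\alpha A_{\alpha'},
\qquad\lambda\geq1,
\end{equation}
where
\begin{equation}
H_B=\int\omega(\xi)a(\xi)^\dag a(\xi)\,d\xi,\qquad
B_\alpha=\int\big[\overline{d_\alpha(\xi)}a(\xi)+d_\alpha(\xi)a(\xi)^\dag\big]\,d\xi .
\end{equation}
The matrices of spectral densities and of reorganization energies are
\begin{equation}
\mathcal J_{\alpha\alpha'}(\omega)=\int\overline{d_\alpha(\xi)}d_{\alpha'}(\xi)\,\delta[\omega(\xi)-\omega]\,d\xi,
\qquad
\Lambda=\int_0^\infty\frac{\mathcal J(\omega)}\omega\,d\omega .
\end{equation}
The last term in Eq.~(\ref{EqH}) is the usual counter-term, which is needed in the limit $\lambda\to\infty$ \cite{CA,Tru}. A dot will denote summation over $\alpha$. We make three assumptions.
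\begin{enumerate}
\item[(i)] The operators $A_\alpha$ are Hermitian and commute: $A_\alpha=\sum_{n=1}^N\theta_{\alpha n}\Pi_n$. Here the $\Pi_n$ are orthogonal projectors of arbitrary ranks with $\sum_n\Pi_n=1$. We write $\theta_n$ for the vector with components $\theta_{\alpha n}$.
\item[(ii)] The matrix $\mathcal J(\omega)$ is real, and its odd extension to $\mathbb R$ is a Schwartz function. Examples are the Ohmic and super-Ohmic densities $\omega e^{-\omega^2/\omega_c^2}$ and $\omega^3e^{-\omega^2/\omega_c^2}$.
\item[(iii)] The bath distinguishes the subspaces. Namely, for $m\neq n$,
\begin{equation}
E_{mn}=\theta_{mn}\cdot\Lambda\theta_{mn}>0,\qquad\theta_{mn}=\theta_m-\theta_n .
\end{equation}
\end{enumerate}
The system Hamiltonian is arbitrary and independent of $\lambda$. We split it as
\begin{equation}
H_S=h+V,\qquad h=\sum_nh_n,\quad h_n=\Pi_nH_S\Pi_n,\qquad
V=\sum_{m\neq n}V_{mn},\quad V_{mn}=\Pi_mH_S\Pi_n .
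\end{equation}
Then $H=H_S+\sum_n\Pi_n\otimes H_B^{(n)}$, where $H_B^{(n)}=H_B+\lambda\theta_n\cdot B+\lambda^2\theta_n\cdot\Lambda\theta_n$ describes displaced oscillators.

Let $\rho_B$ and $\rho_B^{(n)}$ be the thermal states of $H_B$ and $H_B^{(n)}$ at an inverse temperature $0<\beta<\infty$. The matrix of bath correlation functions is
\begin{equation}
\langle B_\alpha(t)B_{\alpha'}\rangle=\int_{\mathbb R}\hat C_{\alpha\alpha'}(u)e^{-iut}\,du,\qquad
\hat C(u)=\frac{\mathcal J(u)}{1-e^{-\beta u}}\geq0,\qquad
\hat C(-u)=e^{-\beta u}\hat C(u).
\end{equation}
The exact reduced state of the system is denoted by $\rho_S(t)$. The positive constants $C$, $c$, and those hidden in $O(\cdot)$ may depend on $H_S$, $A_\alpha$, $\mathcal J$, and $\beta$. They do not depend on $\lambda$, $t$, or the initial system state.

\section{Degenerate ultrastrong coupling}\label{SecRes}

\subsection{Description of the mechanism}

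We begin with a heuristic argument, which is not used in the proofs. Let the system be in the subspace $n$, with the bath in the state $\rho_B^{(n)}$. A transition to the subspace $m$ costs the energy $\lambda^2E_{mn}+\lambda\theta_{mn}\cdot B$, where $B$ is now measured from its mean value. A real transition needs a fluctuation of $B$ of order $\lambda$, which is exponentially rare. Virtual transitions need no such fluctuation. They add to $h_n$ the operator
\begin{equation}
-\sum_{m\neq n}\frac{V_{nm}V_{mn}}{\lambda^2E_{mn}+\lambda\theta_{mn}\cdot B}
=-\lambda^{-2}\sum_{m\neq n}\frac{V_{nm}V_{mn}}{E_{mn}}+\lambda^{-3}S\cdot B+\cdots,
\end{equation}
where
\begin{equation}\label{EqS}
S_\alpha=\sum_{m\neq n}\frac{\theta_{\alpha m}-\theta_{\alpha n}}{E_{mn}^2}\,V_{nm}V_{mn}.
\end{equation}
So the subspace is weakly coupled to the bath, with the constant $\lambda^{-3}$ and the new coupling operators $S_\alpha$. These operators need not commute with $h_n$.

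\subsection{Master equation}

Fix $n$. We omit this index in $S_\alpha$ and in the operators built from it. Let $P_e$ be the eigenprojectors of $h_n$ in the range of $\Pi_n$, with $P_e=0$ if $e$ is not an eigenvalue. For each Bohr frequency $\omega$ of $h_n$, put
\begin{gather}
S_{\alpha\omega}=\sum_eP_{e-\omega}S_\alpha P_e,\qquad
G_{j\omega}=\sum_\alpha\big[\big(2\pi\hat C(\omega)\big)^{1/2}\big]_{j\alpha}S_{\alpha\omega},\qquad j=1,\dots,M,
\\
H_{\rm LS}=\sum_{\omega,\alpha,\alpha'}S_{\alpha\omega}^\dag S_{\alpha'\omega}\;
{\rm p.v.}\!\int\frac{\hat C_{\alpha\alpha'}(u)}{\omega-u}\,du .
\end{gather}
The master equation in the subspace $n$ is $\dot\varrho=\mathcal L_n\varrho$, where
\begin{equation}\label{EqGen}
\mathcal L_n\varrho=-i\big[h_n(\lambda)+\lambda^{-6}H_{\rm LS},\varrho\big]
+\lambda^{-6}\sum_{j,\omega}\Big(G_{j\omega}\varrho\,G_{j\omega}^\dag
-\frac12\{G_{j\omega}^\dag G_{j\omega},\varrho\}\Big)
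\end{equation}
and
\begin{equation}\label{Eqhl}
h_n(\lambda)=h_n+\lambda^{-2}h^{(2)}+\lambda^{-4}h^{(4)}+\lambda^{-6}h^{(6)},\qquad
h^{(2)}=-\sum_e\sum_{m\neq n}\frac{P_eV_{nm}V_{mn}P_e}{E_{mn}} .
\end{equation}
All $h^{(k)}$ are Hermitian, commute with $h_n$, and do not depend on $\lambda$. The matrices $h^{(4)}$ and $h^{(6)}$ are given by a finite recursion in Sec.~\ref{SecElim}. If $h_n$ is non-degenerate, the $h^{(k)}$ do not affect the populations of its levels.

The dissipator is of the Davies form \cite{Davies}. As in the unified master equation \cite{Uni}, it is built on the unperturbed Bohr frequencies, while the small splittings are kept in the Hamiltonian. The semigroup $e^{t\mathcal L_n}$ is completely positive and trace-preserving, and it has the stationary state
\begin{equation}
\rho_n^{\rm(st)}=\frac{\Pi_ne^{-\beta h_n}}{\Tr\Pi_ne^{-\beta h_n}} .
\end{equation}

We call the subspace $n$ \emph{ergodic} if the only operators on it that commute with all $G_{j\omega}$ are the multiples of $\Pi_n$. A one-dimensional subspace is ergodic. So is a subspace whose levels and nonzero Bohr frequencies are non-degenerate, provided that the transitions with nonzero rates connect all its levels.

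As in Ref.~\cite{Tru}, we first take the bath to be in equilibrium with each subspace:
\begin{equation}\label{EqIni}
\rho(0)=\sum_n\rho_n\otimes\rho_B^{(n)},\qquad
\rho_n=\Pi_n\rho_n\Pi_n\geq0,\qquad\sum_n\Tr\rho_n=1 .
\end{equation}
Let $p_n(t)=\Tr\Pi_n\rho_S(t)$ be the exact populations of the subspaces.

\begin{theorem}\label{Th1}
Assume (i)--(iii) and the initial state (\ref{EqIni}). For all $\lambda\geq1$ and $t\geq0$, the following bounds hold in the trace norm:
\begin{gather}
\|\Pi_m\rho_S(t)\Pi_n\|\leq C\lambda^{-2}\qquad(m\neq n),\label{EqT1}\\
|p_n(t)-p_n(0)|\leq C\big(\lambda^{-2}+te^{-c\lambda^2}\big),\label{EqT2}\\
\|\Pi_n\rho_S(t)\Pi_n-e^{t\mathcal L_n}\rho_n\|\leq C\big(\lambda^{-2}+\lambda^{-8}t\big).\label{EqT3}
\end{gather}
If the subspace $n$ is ergodic, then also
\begin{gather}
\big\|\Pi_n\rho_S(t)\Pi_n-e^{t\mathcal L_n}\rho_n-[p_n(t)-p_n(0)]\rho_n^{\rm(st)}\big\|\leq C\lambda^{-2},\label{EqT4}\\
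\big\|e^{t\mathcal L_n}\rho_n-p_n(0)\rho_n^{\rm(st)}\big\|\leq Ce^{-c\lambda^{-6}t}.\label{EqT5}
\end{gather}
In particular, if all subspaces are ergodic, then
\begin{equation}\label{EqMain}
\Big\|\rho_S(t)-\sum_ne^{t\mathcal L_n}\rho_n\Big\|\leq C\lambda^{-2}
\qquad\text{for}\quad0\leq t\leq e^{c\lambda^2/2}.
\end{equation}
\end{theorem}

The order $\lambda^{-2}$ in Eq.~(\ref{EqMain}) cannot be improved by any block-diagonal approximation, see Sec.~\ref{SecOff}. The same master equation describes the usual factorized initial states, with a weaker error bound.

\begin{theorem}\label{Th2}
Assume (i)--(iii). Let $\rho_S(t)$ correspond to the initial state $\rho\otimes\rho_B$, where $\rho$ is any system state. Let $\rho'_S(t)$ correspond to the initial state (\ref{EqIni}) with $\rho_n=\Pi_n\rho\,\Pi_n$. Then, for all $\delta>0$ and $t_0>0$,
\begin{equation}
\sup_{t\geq t_0}\|\rho_S(t)-\rho'_S(t)\|\leq C_{\delta,t_0}\lambda^{-1/2+\delta}.
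\end{equation}
\end{theorem}

\subsection{Time scales and steady states}

By Eqs.~(\ref{EqT1}) and (\ref{EqT3}), the exact state differs from the Zeno dynamics $\sum_ne^{-ith}\rho_ne^{ith}$ by at most $C\lambda^{-2}(1+t)$. Thus, for Hamiltonian (\ref{EqH}), the Zeno dynamics is valid for $t\ll\lambda^2$. The correction $h^{(2)}$ acts at $t\sim\lambda^2$, and the dissipator acts at $t\sim\lambda^6$. If all subspaces are ergodic, then Eqs.~(\ref{EqT1}), (\ref{EqT4}), and (\ref{EqT5}) give
\begin{equation}\label{EqQuasi}
\rho_S(t)=\sum_np_n(t)\rho_n^{\rm(st)}+O(\lambda^{-2})
\qquad\text{for all}\quad t\geq2c^{-1}\lambda^6\ln\lambda .
\end{equation}
Here $p_n(t)$ can be replaced by $p_n(0)$ up to exponentially long times. For comparison, Lemma~\ref{LemEq} below gives the exact mean force Gibbs state in the form
\begin{equation}\label{EqMFG}
\rho_S^{\rm(MFG)}=\frac{e^{-\beta h}}{\Tr e^{-\beta h}}+O(\lambda^{-2}),
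\end{equation}
in agreement with Refs.~\cite{CA,Tru,Latune}. So the states $\rho_n^{\rm(st)}$ are the normalized blocks of its limit.

Two steady states have been discussed for the ultrastrong-coupling regime: a state projected onto the pointer subspaces \cite{Kawai} and the mean force Gibbs state \cite{CA}. In Ref.~\cite{Tru}, the projected initial state was identified as quasi-steady. For a degenerate ergodic coupling, the exponentially long-lived state is (\ref{EqQuasi}) instead. It remembers only the populations of the subspaces.

\subsection{Example: Three-level system}

Let $M=1$, $A=\ket2\bra2$, and
\begin{equation}
H_S=\varepsilon\ket1\bra1+\varepsilon_2\ket2\bra2+\ket v\bra2+\ket2\bra v,
\qquad\ket v=v_0\ket0+v_1\ket1 .
\end{equation}
We take $\varepsilon>0$, real nonzero $v_0$ and $v_1$, and an Ohmic density with $\mathcal J(\varepsilon)>0$. The subspace spanned by $\ket0$ and $\ket1$ has no direct coupling to the bath. Equation~(\ref{EqS}) gives $S=\ket v\bra v/\Lambda^2$, so this subspace is ergodic. For the initial state $\ket1\bra1\otimes\rho_B$, Theorem~\ref{Th1} yields
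\begin{equation}\label{EqEx}
\braket{1|\rho_S(t)|1}=\frac{1+e^{\beta\varepsilon}e^{-\gamma t}}{1+e^{\beta\varepsilon}}+O(\lambda^{-2}),
\qquad
\gamma=\frac{2\pi v_0^2v_1^2}{\lambda^6\Lambda^4}\,\mathcal J(\varepsilon)\coth\frac{\beta\varepsilon}2,
\end{equation}
up to exponentially long times.

Let us compare this with the secular master equation for degenerate coupling in Sec.~V of Ref.~\cite{Tru}. Its weak-coupling part vanishes for this model, and its Hamiltonian part commutes with $h$. Its rate constants are the integrals $\int_{\mathbb R}\zeta(t)e^{i\omega t}dt$ at fixed frequencies $\omega$, where
\begin{equation}
\zeta(t)=\exp\Big\{-\lambda^2\int_0^\infty\frac{\mathcal J(u)}{u^2}\,
\frac{\cosh(\beta u/2)-\cos[u(t+i\beta/2)]}{\sinh(\beta u/2)}\,du\Big\}.
\end{equation}
Shift the contour by $t\to t-i\beta/2$. The inner integral becomes real and grows linearly with $|t|$. Its minimum is $c_0=\int_0^\infty\mathcal J(u)u^{-2}\tanh(\beta u/4)\,du>0$. Hence all these rate constants are $O(e^{-c_0\lambda^2})$, and that equation predicts $\braket{1|\rho_S(t)|1}\to1$ at $t=\gamma^{-1}$ as $\lambda\to\infty$. By Eq.~(\ref{EqEx}), its error at this time tends to $(1-e^{-1})/(1+e^{-\beta\varepsilon})$.

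\begin{remark}
The rate $\gamma$ is of the fourth order in $V$. So there is no conflict with the second-order theory in the limit $V\to0$ at fixed $\lambda$. The example shows that this limit and the limit $\lambda\to\infty$ at fixed $V$ lead to different master equations.
\end{remark}

\begin{remark}
Degeneracy is typical for collective coupling. Take two qubits with $A=\sigma_z^{(1)}+\sigma_z^{(2)}$ and $V=\Delta_1\sigma_x^{(1)}+\Delta_2\sigma_x^{(2)}$. In the subspace $A=0$, Eq.~(\ref{EqS}) gives $S=(\Delta_2^2-\Delta_1^2)\sigma_z^{(1)}/(8\Lambda^2)$.
\end{remark}

\section{Derivation of the master equation}\label{SecDer}

We first express $\rho_S(t)$ linearly through one vector $\Psi(t)$, which evolves unitarily. Then we construct test vectors whose scalar products with $\Psi(t)$ obey a closed equation, up to a term $O(\lambda^{-8})$ that is uniform in time.

\subsection{Liouvillian}

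We use the Araki--Woods representation \cite{AW} in the form of Ref.~\cite{JP}. Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R,du;\mathbb C^M)$, with the vacuum $\Omega$. Let $L_B$ be the second quantization of multiplication by $u$. Put
\begin{equation}
\varphi(f)=a(f)+a^\dag(f),\qquad D(f)=e^{a^\dag(f)-a(f)},\qquad
g_\alpha(u)=\hat C(u)^{1/2}\mathbf e_\alpha,
\end{equation}
where $\mathbf e_\alpha$ is the standard basis of $\mathbb C^M$. The bath operators are represented by $B_\alpha=\varphi(g_\alpha)$, and $\rho_B$ is represented by $\Omega$.

The full space is the tensor product of $\mathcal F$ with the space of system matrices, which carries the Hilbert--Schmidt scalar product. System operators act by left multiplication. Let $J$ be the antiunitary involution that sends a matrix $X$ to $X^\dag$ and each one-particle function $f(u)$ to $\overline{f(-u)}$. For an operator $P$, write $\tilde P=JPJ$. Then $\tilde L_B=-L_B$ and $\tilde B_\alpha=\varphi(e^{-\beta u/2}g_\alpha)$. For a system operator $Y$, $\tilde Y$ is right multiplication by $Y^\dag$. The Liouvillian is
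\begin{equation}
L=L_B+\mathcal V-\tilde{\mathcal V},\qquad
\mathcal V=H_S+\lambda A\cdot B+\lambda^2A\cdot\Lambda A .
\end{equation}

We use the following standard facts \cite{DJP,DJ}, which hold for every $\lambda$. The operators $L$ and $L_B+\mathcal V$ are essentially self-adjoint on the finite-particle vectors with rapidly decreasing wave functions. A system observable $Y$ evolves as
\begin{equation}\label{EqHeis}
Y(t)=e^{itL}Ye^{-itL}=e^{it(L_B+\mathcal V)}Ye^{-it(L_B+\mathcal V)} .
\end{equation}
The vector
\begin{equation}\label{EqXi}
\Xi=e^{-\beta(L_B+\mathcal V)/2}(1\otimes\Omega)
\end{equation}
exists and satisfies $L\Xi=0$. After normalization, it represents the thermal state of $H$. The same formula for the bath alone shows that $\rho_B^{(n)}$ is represented by
\begin{equation}
\Omega_n=D(f_n)\Omega,\qquad
f_n=-\lambda\int_0^{\beta/2}e^{-u\tau}\,\theta_n\cdot g\,d\tau
\end{equation}
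(see Appendix~\ref{AppPath}).

Let $\mathfrak F$ denote the set of functions $u^kg_\alpha$ and $u^ke^{-\beta u/2}g_\alpha$, $k\geq0$. By assumption (ii), $u^ke^{-\tau u}\hat C(u)$ is a Schwartz function, uniformly in $\tau\in[0,\beta]$. Hence, for $f,f'\in\mathfrak F$ and every $j$,
\begin{equation}\label{EqDecay}
|\langle f,e^{ius}f'\rangle|\leq C_j(1+|s|)^{-j},\qquad
|\langle f,e^{ius}f_n\rangle|\leq C_j\lambda(1+|s|)^{-j}.
\end{equation}

\subsection{Mean force Gibbs state and populations of the subspaces}

Put $y=e^{-\beta h/2}$ and $\Xi^{(0)}=\sum_n\Pi_ny\otimes\Omega_n$. This is vector (\ref{EqXi}) for $V=0$. The following lemma is proved in Appendix~\ref{AppPath}.

\begin{lemma}\label{LemEq}
We have $\|\Xi-\Xi^{(0)}\|\leq C\lambda^{-2}$. For each $n$, there is a vector $\Xi_n$ in the domain of $L$ such that
\begin{equation}
\|\Xi_n-\Pi_n\Xi^{(0)}\|\leq C\lambda^{-2},\qquad\|L\Xi_n\|\leq Ce^{-c\lambda^2}.
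\end{equation}
\end{lemma}

The first bound gives Eq.~(\ref{EqMFG}). It also gives $e^{-itL}\Xi^{(0)}=\Xi^{(0)}+O(\lambda^{-2})$ for all $t$.

State (\ref{EqIni}) is represented by $\sum_n\rho_n^{1/2}\otimes\Omega_n=r\,\Xi^{(0)}$, where $r$ is right multiplication by $y^{-1}\sum_n\rho_n^{1/2}$. By Eq.~(\ref{EqHeis}), $r$ commutes with $Y(t)$. Therefore, for $\|Y\|\leq1$,
\begin{equation}\label{EqLin}
\Tr Y\rho_S(t)=\langle r^\dag r\,\Xi^{(0)},e^{itL}Ye^{-itL}\Xi^{(0)}\rangle
=\langle\Psi(t),Y\Xi^{(0)}\rangle+O(\lambda^{-2}),
\end{equation}
where
\begin{equation}
\Psi(t)=e^{-itL}\sum_n\rho_ny^{-1}\otimes\Omega_n,\qquad\|\Psi(t)\|\leq C .
\end{equation}
For $Y=\Pi_n$, we obtain $p_n(t)=\langle\Psi(t),\Xi_n\rangle+O(\lambda^{-2})$. The time derivative of this scalar product is bounded by $C\|L\Xi_n\|$. This proves Eq.~(\ref{EqT2}).

\subsection{Elimination of the other subspaces}\label{SecElim}

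Fix $n$ and write $\Pi=\Pi_n$. Conjugation by $D(f_n)$ shifts both $B$ and $\tilde B$ by $-2\lambda\Lambda\theta_n$. It turns $L_B$ into $L_B-\lambda\theta_n\cdot(B-\tilde B)$. Here we have used
\begin{equation}
\int_0^{\beta/2}\!d\tau\!\int\hat C(u)e^{-u\tau}du=\int_{\beta/2}^{\beta}\!d\tau\!\int\hat C(u)e^{-u\tau}du=\Lambda .
\end{equation}
Hence
\begin{equation}\label{EqFrame}
D(f_n)^\dag LD(f_n)=L_B+\mathcal V_n-\tilde{\mathcal V}_n,\qquad
\mathcal V_n=H_S+\lambda\Theta\cdot B+\lambda^2E,
\end{equation}
where $\Theta=\sum_m\theta_{mn}\Pi_m$ and $E=\sum_mE_{mn}\Pi_m$ vanish on the subspace $n$. From here to the end of Sec.~\ref{SecOff}, we work in this displaced frame and keep the symbols $L$ and $\Psi(t)$. In this frame, $\Omega_n$ becomes $\Omega$.

Let $\mathcal A$ be the algebra of polynomials in the fields $\varphi((iu)^kg_\alpha)$, with system matrices as coefficients. It is closed under taking adjoints and under $[L_B,\,\cdot\,]$. Since $e^{-\beta u/2}\hat C(u)$ is real and even, $\mathcal A$ commutes with $J\mathcal AJ$. Each element of these two algebras is bounded on vectors with a bounded number of particles.

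We look for formal series $W=W\Pi$ and $F=\Pi F\Pi$ in $\lambda^{-1}$, with coefficients in $\mathcal A$, such that
\begin{equation}\label{EqBloch}
[L_B,W]+\mathcal V_nW=WF .
\end{equation}
First take $W=\Pi+Z$ with $Z=(1-\Pi)Z\Pi$. Let $E^{-1}=\sum_{m\neq n}E_{mn}^{-1}\Pi_m$. Then Eq.~(\ref{EqBloch}) is equivalent to
\begin{equation}\label{EqRec}
\begin{split}
F&=h_n+\Pi H_SZ,\\
Z&=-\lambda^{-2}E^{-1}\big(H_S\Pi+\lambda\Theta\cdot B\,Z+H_SZ+[L_B,Z]-Zh_n-ZH_SZ\big).
\end{split}
\end{equation}
The second equation determines $Z$ order by order:
\begin{equation}
Z=-\lambda^{-2}E^{-1}H_S\Pi+\lambda^{-3}E^{-2}\,\Theta\cdot B\,H_S\Pi+\cdots .
\end{equation}
The coefficient of $\lambda^{-3}$ in $F$ is therefore $S\cdot B$, with $S$ given by Eq.~(\ref{EqS}).

If $(W,F)$ solves Eq.~(\ref{EqBloch}) and $K=\Pi K\Pi$ is invertible in the subspace, then so does the pair
\begin{equation}
\big(WK,\;K^{-1}FK+K^{-1}[L_B,K]\big).
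\end{equation}
We apply this transformation twice. The first choice is $K=(W^\dag W)^{-1/2}=\Pi+O(\lambda^{-4})$. After it, $W^\dag W=\Pi$, and $F=W^\dag[L_B,W]+W^\dag\mathcal V_nW$ is Hermitian.

The construction is invariant under $\lambda\to-\lambda$, $B\to-B$. So the coefficient of $\lambda^{-k}$ has parity $(-1)^k$ in the fields. In particular, the vacuum expectation $\langle F\rangle$ is a Hermitian matrix series in $\lambda^{-2}$.

The second choice is $K=\exp\sum_{k\geq1}\lambda^{-2k}u_k$, with anti-Hermitian matrices $u_k$ such that $P_eu_kP_e=0$. At each order, we fix $u_k$ by requiring that $[h_n,u_k]$ cancel the part of $\langle F\rangle$ that does not commute with $h_n$.

Finally, we truncate $W$ after the order $\lambda^{-9}$ and $F$ after the order $\lambda^{-7}$. We define $h_n(\lambda)=\langle F\rangle$, which has the form (\ref{Eqhl}). The result is
\begin{equation}\label{EqWF}
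W=\Pi+O(\lambda^{-2}),\qquad
F=h_n(\lambda)+\lambda^{-3}S\cdot B+O(\lambda^{-4}),\qquad
R\equiv[L_B,W]+\mathcal V_nW-WF=O(\lambda^{-8}).
\end{equation}
Each remainder here is a finite sum of powers of $\lambda^{-1}$ with coefficients in $\mathcal A$. No convergence of the formal series is needed. Since $\mathcal A$ and $J\mathcal AJ$ commute,
\begin{equation}\label{EqInter}
LW\tilde W=W\tilde W(L_B+F-\tilde F)+R\tilde W-W\tilde R .
\end{equation}

\subsection{Test vectors}

Let $X=\Pi X\Pi$ be a matrix with $\|X\|\leq1$. Put $\mathcal M=[h_n(\lambda),\,\cdot\,]$, $\mathcal M_0=[h_n,\,\cdot\,]$, $L_1=L_B+\mathcal M$, and
\begin{equation}
I=F-\tilde F-\mathcal M=\sum_{k=3}^7\lambda^{-k}I_k,\qquad
I_3=S\cdot B-\tilde S\cdot\tilde B .
\end{equation}
Let $\mathcal P$ be the projector onto the Fock vacuum and $\mathcal Q=1-\mathcal P$. Then $\mathcal PI_k\mathcal P=0$. We set $T=\lambda^{1/2}$ and define
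\begin{equation}
\xi_0(X)=X\otimes\Omega,\qquad
\xi_{l+1}(X)=i\int_0^Te^{isL_1}\mathcal QI\,\xi_l(e^{-is\mathcal M}X)\,ds,\qquad l=0,1 .
\end{equation}
These vectors contain a bounded number of particles, and $e^{isL_1}$ is unitary and conserves this number. Hence $\|\xi_l(X)\|\leq C(\lambda^{-3}T)^l$.

The derivative of the integrand with respect to $s$ gives
\begin{equation}
L_1\xi_{l+1}(X)-\xi_{l+1}(\mathcal MX)=e^{iTL_1}\mathcal QI\,\xi_l(e^{-iT\mathcal M}X)-\mathcal QI\,\xi_l(X).
\end{equation}
Therefore, $\xi=\xi_0+\xi_1+\xi_2$ satisfies the exact identity
\begin{equation}\label{EqXiEq}
(L_1+I)\xi(X)=\xi(\mathcal MX)+\mathcal PI\xi_1(X)+I\xi_2(X)+z(X),
\end{equation}
where
\begin{equation}\label{Eqz}
z(X)=\sum_{l=0}^1e^{iTL_1}\mathcal QI\,\xi_l(e^{-iT\mathcal M}X).
\end{equation}
The term $I\xi_2(X)$ is $O(\lambda^{-9}T^2)=O(\lambda^{-8})$.

The term $\mathcal PI\xi_1(X)$ contains the operators $\mathcal PI_ke^{isL_1}I_{k'}\mathcal P$. They vanish for odd $k+k'$ by parity. For even $k+k'$, each term of their Wick expansion has at least one contraction between the two factors, because $\mathcal PI_{k'}\mathcal P=0$. So they decay faster than any power of $s$ by Eq.~(\ref{EqDecay}). Since $\|e^{is\mathcal M}-e^{is\mathcal M_0}\|\leq C\lambda^{-2}|s|$, we obtain
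\begin{equation}\label{EqR}
\mathcal PI\xi_1(X)=i\lambda^{-6}\xi_0(\mathcal RX)+O(\lambda^{-8}),\qquad
\mathcal R=\int_0^\infty\mathcal PI_3e^{is(L_B+\mathcal M_0)}I_3\mathcal P\,e^{-is\mathcal M_0}\,ds .
\end{equation}
We regard $\mathcal R$ as a map on matrices. In Eq.~(\ref{EqR}), $\xi_0$ can be replaced by $\xi$ at the cost $O(\lambda^{-9}T)$.

Let $\mathcal R_{\rm sec}$ be the block-diagonal part of $\mathcal R$ with respect to the eigenspaces of $\mathcal M_0$. Choose $\mathcal Y$ such that $[\mathcal M_0,\mathcal Y]=\mathcal R-\mathcal R_{\rm sec}$. Since $\mathcal M-\mathcal M_0=O(\lambda^{-2})$,
\begin{equation}
(\mathcal M+i\lambda^{-6}\mathcal R)(1-i\lambda^{-6}\mathcal Y)
=(1-i\lambda^{-6}\mathcal Y)(\mathcal M+i\lambda^{-6}\mathcal R_{\rm sec})+O(\lambda^{-8}).
\end{equation}
Our test vectors are $\eta(X)=W\tilde W\xi(X')$, where $X'=X-i\lambda^{-6}\mathcal YX$. Equations (\ref{EqWF}), (\ref{EqInter}), (\ref{EqXiEq}), and (\ref{EqR}) give, in norm,
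\begin{gather}
\eta(X)=X\otimes\Omega+O(\lambda^{-2}),\label{EqEta1}\\
L\eta(X)=\eta\big((\mathcal M+i\lambda^{-6}\mathcal R_{\rm sec})X\big)+W\tilde Wz(X')+O(\lambda^{-8}).\label{EqEta2}
\end{gather}

\subsection{Incoming field}

The vector $z$ is not small enough in norm. However, it contains a particle that will reach the system only after the time $T$. The next lemma shows that $\Psi(t)$ has almost no such particles.

\begin{lemma}\label{LemIn}
For $f\in\mathfrak F$, all $s,t\geq0$, and every $j$,
\begin{equation}
\|a(e^{ius}f)\Psi(t)\|\leq C_j\lambda(1+s)^{-j}.
\end{equation}
\end{lemma}

\begin{proof}
For any rapidly decreasing $f$, Eq.~(\ref{EqFrame}) gives $[a(f),L]=a(uf)+\lambda b(f)$, where
\begin{equation}
b(f)=\sum_\alpha\big(\langle f,g_\alpha\rangle\Theta_\alpha-\langle f,e^{-\beta u/2}g_\alpha\rangle\tilde\Theta_\alpha\big)
\end{equation}
is a bounded operator. The interaction is linear in the fields, so $e^{-itL}$ preserves the domain of the square root of the number operator. On this domain, the integrated form of the commutation relation is
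\begin{equation}
a(e^{ius}f)\Psi(t)=e^{-itL}a(e^{iu(s+t)}f)\Psi(0)
-i\lambda\int_0^te^{-it'L}\,b(e^{iu(s+t')}f)\,\Psi(t-t')\,dt' .
\end{equation}
The vector $\Psi(0)$ is a finite sum of matrices times coherent vectors with the amplitudes $f_m-f_n$. Hence the first term is at most $C_j\lambda(1+s+t)^{-j}$ by Eq.~(\ref{EqDecay}). By the same estimate, the second term is at most $C_j\lambda\int_s^\infty(1+s')^{-j-1}ds'$.
\end{proof}

Bring the vectors in Eq.~(\ref{Eqz}) to the normal-ordered form. Because of $\mathcal Q$, each term contains a creation operator. Because of $e^{iTL_1}$, its argument is $e^{ius}f$ with $f\in\mathfrak F$ and $s\geq T$. Thus $z(X')$ is a superposition, with total weight at most $C$, of vectors $a^\dag(e^{ius}f)\phi$. Here $\phi$ has a bounded norm and a bounded number of particles.

The commutator $[W\tilde W,a^\dag(e^{ius}f)]$ is $O(T^{-j})$ on such $\phi$ by Eq.~(\ref{EqDecay}). We move the creation operator through $W\tilde W$, transfer it to $\Psi(t)$, and apply Lemma~\ref{LemIn} with $j=18$. This gives
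\begin{equation}\label{EqzSmall}
|\langle W\tilde Wz(X'),\Psi(t)\rangle|\leq C\lambda T^{-18}=C\lambda^{-8}
\qquad\text{for all }t\geq0 .
\end{equation}

\subsection{Equation for the diagonal blocks}

Define a matrix $X(t)=\Pi X(t)\Pi$ by requiring that $\Tr[X^\dag X(t)]=\langle\eta(X),\Psi(t)\rangle$ for all $X$. Equations (\ref{EqEta2}) and (\ref{EqzSmall}) give
\begin{equation}\label{EqXdot}
\dot X(t)=\big(-i\mathcal M-\lambda^{-6}\mathcal R_{\rm sec}^\dag\big)X(t)+O(\lambda^{-8}).
\end{equation}
Put $\varrho(t)=X(t)y$. For $Y=\Pi Y\Pi$, Eqs.~(\ref{EqLin}) and (\ref{EqEta1}) give $\Tr Y\rho_S(t)=\Tr Y\varrho(t)^\dag+O(\lambda^{-2})$. Since $\rho_S(t)$ is Hermitian,
\begin{equation}\label{EqClose}
\Pi\rho_S(t)\Pi=\varrho(t)+O(\lambda^{-2})\qquad\text{for all }t\geq0 .
\end{equation}
Appendix~\ref{AppGen} shows that right multiplication by $y$ turns the generator in Eq.~(\ref{EqXdot}) into $\mathcal L_n$. So
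\begin{equation}\label{EqFinal}
\dot\varrho(t)=\mathcal L_n\varrho(t)+O(\lambda^{-8}),\qquad\varrho(0)=\rho_n+O(\lambda^{-2}).
\end{equation}
The semigroup $e^{t\mathcal L_n}$ is a contraction in the trace norm. Duhamel's formula now proves Eq.~(\ref{EqT3}).

Let the subspace be ergodic. Appendix~\ref{AppGen} also shows that
\begin{equation}\label{EqGap}
\|e^{t\mathcal L_n}\varrho\|\leq Ce^{-c\lambda^{-6}t}\|\varrho\|\qquad\text{if }\Tr\varrho=0 .
\end{equation}
This gives Eq.~(\ref{EqT5}). The traceless matrix $\varrho^\circ(t)=\varrho(t)-[\Tr\varrho(t)]\rho_n^{\rm(st)}$ obeys the equation in (\ref{EqFinal}) with a traceless remainder. By Eq.~(\ref{EqGap}), this remainder contributes at most $C\lambda^{-8}\lambda^6$ at any time. Hence
\begin{equation}
\varrho^\circ(t)=e^{t\mathcal L_n}\rho_n-p_n(0)\rho_n^{\rm(st)}+O(\lambda^{-2}).
\end{equation}
By Eq.~(\ref{EqClose}), $\Tr\varrho(t)=p_n(t)+O(\lambda^{-2})$. This proves Eq.~(\ref{EqT4}).

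\section{Coherences and non-equilibrium initial states}\label{SecCoh}

\subsection{Off-diagonal blocks}\label{SecOff}

It remains to prove Eq.~(\ref{EqT1}). By Eq.~(\ref{EqLin}), it suffices to estimate $\langle\Psi(t),\phi\rangle$ for $\phi=X\otimes\Omega$ in the frame $n$, where $X=\Pi_mX\Pi_n$ and $m\neq n$. Put
\begin{equation}
\phi'=\phi-(\lambda E_{mn})^{-1}\theta_{mn}\cdot B\,\phi .
\end{equation}
By Eq.~(\ref{EqFrame}), the terms of order $\lambda$ in $L\phi'$ cancel, and $L\phi'=\lambda^2E_{mn}\phi+O(1)$.

The same equation, applied in the frame $l$, shows that $L$ acts on the $l$th term of $\Psi(0)$ as $[H_S,\,\cdot\,]$. Thus $\|L\Psi(t)\|=\|L\Psi(0)\|\leq C$, and
\begin{equation}
\lambda^2E_{mn}\langle\Psi(t),\phi\rangle=\langle L\Psi(t),\phi'\rangle+O(1)=O(1).
\end{equation}
This proves Eq.~(\ref{EqT1}). Equation~(\ref{EqMain}) follows from Eqs.~(\ref{EqT1}), (\ref{EqT2}), and (\ref{EqT4}). The proof of Theorem~\ref{Th1} is complete.

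Let us show that the order $\lambda^{-2}$ is attained if $V\neq0$. Take $\rho(0)=\rho_n\otimes\rho_B^{(n)}$ with $V_{mn}\rho_n\neq0$. The Dyson expansion in the bounded operator $H_S$ gives
\begin{equation}
\Pi_m\rho_S(t)\Pi_n=-iV_{mn}\rho_n\int_0^t\big\langle e^{isH_B^{(n)}}e^{-isH_B^{(m)}}\big\rangle_n\,ds+O(t^2),
\end{equation}
where the average is taken in $\rho_B^{(n)}$. This Gaussian average equals $e^{-i\lambda^2E_{mn}s}[1+O(\lambda^2s^2)]$ for $s\leq\lambda^{-1}$. At $t=\pi/(\lambda^2E_{mn})$, the off-diagonal block is therefore $-2V_{mn}\rho_n/(\lambda^2E_{mn})+O(\lambda^{-4})$.

\subsection{Factorized initial states}

We return to the original frame and prove Theorem~\ref{Th2}. The idea is that a displacement of the initial bath state acts as a transient classical force. Such a force is unable to cause transitions because of the fast decoherence.

Let $U_x(t)$ be the propagator of $L_B+\mathcal V+x(t)\cdot A$, where $x(t)\in\mathbb R^M$ is continuous.

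\begin{lemma}\label{LemForce}
Suppose that $|x(t)|\leq C_j\lambda^2(1+t)^{-j}$ for every $j$. Let $\psi=X\otimes\Omega$ with $\|X\|\leq1$. Then, for every $\delta>0$ and all $t\geq0$,
\begin{equation}
\Big\|U_x(t)\psi-U_0(t)\exp\Big(-iA\cdot\!\int_0^tx(s)\,ds\Big)\psi\Big\|\leq C_\delta\lambda^{-1/2+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\delta<1/2$. Let $U^\circ_x(t)$ be the propagator with $V$ omitted. Then $U_x^\circ(t)=U_0^\circ(t)\exp(-iA\cdot\int_0^tx)$. Put $V(s)=U_x^\circ(s)^\dag VU_x^\circ(s)$ and $\bar V(t)=\int_0^tV(s)\,ds$. Let $\mathcal U(t,s)$ be the propagator generated by $V(s)$. Duhamel's formula and an integration by parts give
\begin{equation}\label{EqParts}
\mathcal U(t,0)\psi-\psi=-i\int_0^t\mathcal U(t,s)V(s)\psi\,ds
=-i\bar V(t)\psi-\int_0^t\mathcal U(t,s)V(s)\bar V(s)\psi\,ds .
\end{equation}
The vector $\Pi_mV(s)\Pi_n\psi$ is a bounded matrix times the normalized coherent vector with the amplitude $\lambda\theta_{mn}\cdot g\,(e^{ius}-1)/u$. The scalar product of two such coherent vectors, taken at the times $s$ and $s'$, has the modulus $e^{-\lambda^2q(s-s')}$, where
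\begin{equation}
q(s)=\int\theta_{mn}\cdot\hat C(u)\theta_{mn}\,\frac{1-\cos us}{u^2}\,du\geq c\min(s^2,1).
\end{equation}
To see the last inequality, note that $q$ is continuous and positive for $s\neq0$, and that $q''(0)>0$. It stays away from zero at infinity by the Riemann--Lebesgue lemma. Consequently,
\begin{equation}
\|\bar V(t)\psi\|^2\leq C\big(t/\lambda+t^2e^{-c\lambda^2}\big).
\end{equation}
Put $t_1=\lambda^{2\delta/3}$. Equation~(\ref{EqParts}) gives $\|[U_x(t)-U_x^\circ(t)]\psi\|\leq C\lambda^{-1/2+\delta}$ for $t\leq t_1$. We apply this bound twice: once as it stands, and once with $x=0$ and the vector $\exp(-iA\cdot\int_0^tx)\psi$. This proves the lemma for $t\leq t_1$.

After the time $t_1$, the force changes the propagator and the phase factor by at most $C\int_{t_1}^\infty|x(s)|\,ds$. This is $O(\lambda^{-1/2})$ if $j$ is chosen large enough.
\end{proof}

The state $\rho\otimes\rho_B$ is represented by $\sum_n\psi_n$, where $\psi_n=\Pi_n\rho^{1/2}\otimes\Omega$. For $\|Y\|\leq1$, define
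\begin{equation}
c_{mn}(f)=\langle D(f)\psi_m,Y(t)D(f)\psi_n\rangle,
\end{equation}
so that $\Tr Y\rho_S(t)=\sum_{m,n}c_{mn}(0)$. Conjugation by $D(f)$ shifts the freely evolving field $B_\alpha(s)$ by $2\Re\langle g_\alpha,e^{-ius}f\rangle$. Therefore,
\begin{equation}
D(f)^\dag Y(t)D(f)=U_x(t)^\dag YU_x(t),\qquad
x_\alpha(s)=2\lambda\Re\langle g_\alpha,e^{-ius}f\rangle .
\end{equation}
If this force satisfies the assumption of Lemma~\ref{LemForce}, then
\begin{equation}\label{Eqcmn}
c_{mn}(f)=\exp\Big(i\theta_{mn}\cdot\!\int_0^tx(s)\,ds\Big)c_{mn}(0)+O(\lambda^{-1/2+\delta}).
\end{equation}

For $m=n$, take $f=f_n$, which is allowed by Eq.~(\ref{EqDecay}). The phase factor equals one. The vector $D(f_n)\psi_n$ represents $\Pi_n\rho\,\Pi_n\otimes\rho_B^{(n)}$. Hence $\sum_nc_{nn}(0)=\Tr Y\rho_S'(t)+O(\lambda^{-1/2+\delta})$.

For $m\neq n$, take $f=i\mu u\,\theta_{mn}\cdot g$ with a real $\mu$. Then
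\begin{equation}
\theta_{mn}\cdot\!\int_0^tx(s)\,ds=2\lambda\mu\int\theta_{mn}\cdot\hat C(u)\theta_{mn}\,(1-\cos ut)\,du .
\end{equation}
The integral on the right is bounded away from zero for $t\geq t_0$. So, for each such $t$, we can make the phase equal to $\pi$ with $|\mu|\leq C_{t_0}\lambda^{-1}$. This force is again allowed by Eq.~(\ref{EqDecay}), and Eq.~(\ref{Eqcmn}) gives $c_{mn}(f)=-c_{mn}(0)+O(\lambda^{-1/2+\delta})$.

On the other hand, $\|D(f)\Omega-\Omega\|\leq\|f\|=O(\lambda^{-1})$, so $c_{mn}(f)=c_{mn}(0)+O(\lambda^{-1})$. Hence $c_{mn}(0)=O(\lambda^{-1/2+\delta})$, uniformly in $t\geq t_0$. This proves Theorem~\ref{Th2}.

\section{Conclusions}

We have derived a master equation for the ultrastrong-coupling limit with an arbitrary finite-dimensional system Hamiltonian and arbitrary degeneracies of the coupling operators. Each pointer subspace behaves as a weakly coupled open system with the coupling constant $\lambda^{-3}$. For ergodic subspaces, the equation holds up to exponentially long times with an error of the optimal order $\lambda^{-2}$. Its steady states are the blocks of the limiting mean force Gibbs state.

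Three questions are not settled here. First, we have bounded the exponentially slow transfer between the subspaces, but we have not derived its rates. Equation~(\ref{EqQuasi}) reduces the dynamics at all later times to this transfer. Second, for a non-ergodic subspace, the error of the master equation is controlled only for $t\ll\lambda^8$. Third, assumption (ii) excludes sub-Ohmic and Drude--Lorentz spectral densities.

\appendix

\section{Imaginary-time path expansion}\label{AppPath}

Here we prove Lemma~\ref{LemEq}, using the usual imaginary-time influence functional \cite{Weiss}. A path $\sigma$ on $[0,\beta/2]$ takes the values $n_0,\dots,n_k$ on consecutive intervals of lengths $\ell_0,\dots,\ell_k$, with $n_i\neq n_{i-1}$. Let $\int d\sigma$ denote the sum over $k\geq0$ and the labels, together with the integral over the jump times. Let $t_n[\sigma]$ be the time spent in $n$, and let $\theta(\tau)=\theta_{\sigma(\tau)}$.

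We expand $e^{-it(L_B+\mathcal V)}(1\otimes\Omega)$ in the bounded operator $V$ and continue the series to $t=-i\beta/2$. The continuation is legitimate because the Fock vectors in the series are coherent vectors, which are analytic and locally bounded in the strip, uniformly in the path. This gives
\begin{equation}
\Xi=\int d\sigma\,w[\sigma]\otimes\Omega[\sigma],\qquad
w[\sigma]=(-1)^k\,\Pi_{n_0}e^{-\ell_0h}V_{n_0n_1}e^{-\ell_1h}\cdots V_{n_{k-1}n_k}e^{-\ell_kh}.
\end{equation}
By Wick's theorem,
\begin{equation}
\Omega[\sigma]=\exp\Big\{\frac{\lambda^2}2\iint\theta(\tau)\cdot\mathcal K(|\tau-\tau'|)\theta(\tau')\,d\tau\,d\tau'
-\lambda^2\!\int\theta(\tau)\cdot\Lambda\theta(\tau)\,d\tau\Big\}\,e^{a^\dag(f_\sigma)}\Omega .
\end{equation}
Here all integrals are over $[0,\beta/2]$, $f_\sigma=-\lambda\int e^{-u\tau}\theta(\tau)\cdot g\,d\tau$, and
\begin{equation}
\mathcal K(\tau)=\int\hat C(u)e^{-u\tau}du
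=\int_0^\infty\mathcal J(\omega)\frac{\cosh[\omega(\beta/2-\tau)]}{\sinh(\beta\omega/2)}\,d\omega .
\end{equation}

Join two paths into one path on $[-\beta/2,\beta/2]$ by reflecting $\sigma'$ to negative times. Since $\mathcal K(\tau)=\mathcal K(\beta-\tau)$ and $\int_0^\beta\mathcal K(\tau)\,d\tau=2\Lambda$, we have
\begin{equation}
\langle\Omega[\sigma'],\Omega[\sigma]\rangle
=\exp\Big\{-\frac{\lambda^2}4\iint[\theta(\tau)-\theta(\tau')]\cdot\mathcal K(|\tau-\tau'|)[\theta(\tau)-\theta(\tau')]\,d\tau\,d\tau'\Big\},
\end{equation}
where the integrals are now over $[-\beta/2,\beta/2]$. For a constant path, this shows that $\Omega[\sigma]$ is normalized and thus equals $\Omega_n$. So the paths without jumps give $\Xi^{(0)}$.

As matrices, $\mathcal K(\tau)\geq\mathcal K(\beta/2)$. By assumption (iii), $\kappa=\min_{m\neq n}\theta_{mn}\cdot\mathcal K(\beta/2)\theta_{mn}>0$. Put $t_n=t_n[\sigma]+t_n[\sigma']$. The double integral is at least $\kappa\sum_{m\neq n}t_mt_n\geq\kappa\beta(\beta-\max_nt_n)$. Hence
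\begin{equation}\label{EqOverlap}
0<\langle\Omega[\sigma'],\Omega[\sigma]\rangle\leq e^{-\nu(\beta-\max_nt_n)}
\leq\sum_ne^{-\nu(\beta/2-t_n[\sigma])}e^{-\nu(\beta/2-t_n[\sigma'])},
\qquad\nu=\frac{\kappa\beta\lambda^2}4 .
\end{equation}

Also, $\|w[\sigma]\|\leq C\|V\|^k$. A path with $k\geq1$ jumps has at least one interval outside any given $n$. The integral over the length of this interval gives at most $\nu^{-1}$. The integral over the remaining lengths gives at most $(\beta/2)^{k-1}/(k-1)!$. Therefore, for any function of the path with $|\chi[\sigma]|\leq1$,
\begin{equation}\label{EqJumps}
\Big\|\int_{k\geq1}d\sigma\,\chi[\sigma]\,w[\sigma]\otimes\Omega[\sigma]\Big\|^2
\leq CN\Big(\sum_{k\geq1}\frac{N^{k+1}\|V\|^k(\beta/2)^{k-1}}{\nu\,(k-1)!}\Big)^2\leq C\lambda^{-4}.
\end{equation}
The choice $\chi=1$ proves the first assertion of the lemma.

For a smooth compactly supported function $\chi$ on $\mathbb R$, put
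\begin{equation}
\Xi[\chi]=\int d\sigma\,\chi(t_n[\sigma])\,w[\sigma]\otimes\Omega[\sigma].
\end{equation}
Let $\Xi(\mu)$ be vector (\ref{EqXi}) for the system Hamiltonian $H_S+\mu\Pi_n$. Its expansion has the additional weight $e^{-\mu t_n[\sigma]}$, so it is an entire function of $\mu$. For real $\mu$, it is annihilated by the corresponding Liouvillian:
\begin{equation}
L\Xi(\mu)=-\mu(\Pi_n-\tilde\Pi_n)\Xi(\mu).
\end{equation}
Since $L$ is self-adjoint, this identity extends to all complex $\mu$. We take $\mu=-is$ and integrate it with $\hat\chi(s)$, where $\chi(t)=\int\hat\chi(s)e^{ist}ds$. This gives
\begin{equation}\label{EqFlux}
L\Xi[\chi]=(\Pi_n-\tilde\Pi_n)\,\Xi[\chi'].
\end{equation}

Choose $0\leq\chi\leq1$ with $\chi=0$ on $[0,\beta/6]$ and $\chi=1$ on $[\beta/3,\beta/2]$, and set $\Xi_n=\Xi[\chi]$. The paths without jumps contribute $\Pi_n\Xi^{(0)}$. The other paths contribute $O(\lambda^{-2})$ by Eq.~(\ref{EqJumps}).

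In $\|\Xi[\chi']\|^2$, both paths spend a time between $\beta/6$ and $\beta/3$ in $n$. Hence $\max_mt_m\leq2\beta/3$, and the first bound in Eq.~(\ref{EqOverlap}) is at most $e^{-\nu\beta/3}$. By Eq.~(\ref{EqFlux}),
\begin{equation}
\|L\Xi_n\|\leq Ce^{-\kappa\beta^2\lambda^2/24}.
\end{equation}
This completes the proof of Lemma~\ref{LemEq}.

\section{Calculation of the generator}\label{AppGen}

Put $S_\alpha(s)=e^{ish_n}S_\alpha e^{-ish_n}=\sum_\omega e^{-i\omega s}S_{\alpha\omega}$. We need the vacuum correlation functions of $B$ and $\tilde B$. For the pair $(B,B)$, it is the matrix $C(s)=\int\hat C(u)e^{-ius}du$. For the pair $(\tilde B,\tilde B)$, it is $\overline{C(s)}$. For the two mixed pairs, it is the real even function
\begin{equation}
C^{\times}(s)=\int\hat C(u)e^{-\beta u/2}e^{-ius}\,du .
\end{equation}
The adjoint of the map in Eq.~(\ref{EqR}) is then
\begin{equation}
\mathcal R^\dag X=\sum_{\alpha,\alpha'}\int_0^\infty\!ds\,\Big\{C_{\alpha\alpha'}(s)S_\alpha(s)S_{\alpha'}X
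+\overline{C_{\alpha\alpha'}(s)}\,XS_{\alpha'}S_\alpha(s)
-C^\times_{\alpha\alpha'}(s)\big[S_\alpha(s)XS_{\alpha'}+S_{\alpha'}XS_\alpha(s)\big]\Big\}.
\end{equation}
The secular part keeps the terms in which one factor is $S_{\alpha\omega}$ and the other is $S_{\alpha',-\omega}=S_{\alpha'\omega}^\dag$. We use
\begin{equation}
\int_0^\infty C(s)e^{i\omega s}ds=\pi\hat C(\omega)+i\,{\rm p.v.}\!\int\frac{\hat C(u)}{\omega-u}\,du,\qquad
\int_{\mathbb R}C^\times(s)e^{i\omega s}ds=2\pi e^{-\beta\omega/2}\hat C(\omega),
\end{equation}
and obtain
\begin{equation}\label{EqRsec}
\mathcal R_{\rm sec}^\dag X=i[H_{\rm LS},X]+\sum_{j,\omega}\Big(\frac12\{G_{j\omega}^\dag G_{j\omega},X\}
-e^{-\beta\omega/2}G_{j\omega}XG_{j\omega}^\dag\Big).
\end{equation}
The matrix $y$ commutes with $h_n(\lambda)$, $H_{\rm LS}$, and $G_{j\omega}^\dag G_{j\omega}$. Also, $y^{-1}G_{j\omega}^\dag y=e^{\beta\omega/2}G_{j\omega}^\dag$. Hence
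\begin{equation}
\big[(-i\mathcal M-\lambda^{-6}\mathcal R_{\rm sec}^\dag)(\varrho y^{-1})\big]y=\mathcal L_n\varrho,
\end{equation}
as claimed.

The relation $G_{j,-\omega}=e^{-\beta\omega/2}G_{j\omega}^\dag$ gives $\mathcal R_{\rm sec}^\dag(\Pi_ny)=0$. This is the stationarity of $\rho_n^{\rm(st)}$. The same relation gives, in the Hilbert--Schmidt norm,
\begin{equation}
\Re\Tr(X^\dag\mathcal R_{\rm sec}^\dag X)
=\frac12\sum_{j,\omega}\big\|G_{j\omega}X-e^{-\beta\omega/2}XG_{j\omega}\big\|_2^2
=\frac12\sum_{j,\omega}\big\|[G_{j\omega},Xy^{-1}]\,y\big\|_2^2 .
\end{equation}
This quadratic form does not depend on $\lambda$. For an ergodic subspace, it vanishes only on the multiples of $\Pi_ny$. So it is at least $c\|X\|_2^2$ on their orthogonal complement, which is given by $\Tr Xy=0$.

For $X=\varrho y^{-1}$, the last condition means $\Tr\varrho=0$, and it is preserved by the evolution. Since $\mathcal M$ is Hermitian, the solutions of the homogeneous version of Eq.~(\ref{EqXdot}) satisfy $\frac d{dt}\|X\|_2^2\leq-2c\lambda^{-6}\|X\|_2^2$ on this complement. This proves Eq.~(\ref{EqGap}).

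\end{document}
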